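\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Pb}{\underline{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{A short proof of asymptotic decay for the\\ Chern-Simons-Higgs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the three large data decay theorems of Wei and Yang for the
Chern-Simons-Higgs equations with a defocusing power nonlinearity. The sharp decay for $p>4$
is obtained from gauge invariant energy estimates on time slices, with no conformal
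compactification, parametrix or bilinear trace theorem. The main point is that the second
order energy and the conformal energy both remain bounded. A single Sobolev inequality on a
thin curved box yields the rough as well as the sharp pointwise estimate.
\end{abstract}

\section{Introduction}

Consider a complex scalar field $\phi$ and a real 1-form $A$ on Minkowski space $\R^{1+2}$,
with coordinates $(t,x_1,x_2)$ and metric $\mathrm{diag}(-1,1,1)$. Put
\[
D_\mu=\pa_\mu+iA_\mu,\qquad F_{\mu\nu}=\pa_\mu A_\nu-\pa_\nu A_\mu,\qquad
J_\mu=\Im(\phi\,\overline{D_\mu\phi}),
\]
so that $[D_\mu,D_\nu]=iF_{\mu\nu}$. For $p>1$ we study the Chern-Simons-Higgs system
\begin{equation}\label{CSH}
\begin{cases}
\Box_A\phi:=D^\mu D_\mu\phi=|\phi|^{p-1}\phi,\\
F_{\mu\nu}=\varepsilon_{\mu\nu\gamma}J^\gamma,\\
(\phi,D_t\phi)|_{t=0}=(\phi_0,\phi_1),
\end{cases}
\end{equation}
where $\varepsilon$ is totally antisymmetric and $\varepsilon_{012}=1$.

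The model comes from planar physics \cite{HKP,JW}. For its Cauchy theory see Chae-Choe
\cite{CC} and Selberg-Tesfahun \cite{ST}, and for decay of small solutions see Chae-Oh
\cite{CO}. If $\phi$ is real and $A=0$, then \eqref{CSH} is the defocusing semilinear wave
equation. Decay of its large solutions was proved by Glassey-Pecher \cite{GP} and
substantially improved by Wei-Yang \cite{WY2D}, who introduced multipliers adapted to null
hyperplanes. Huh carried the method of \cite{GP} over to the potential energy of \eqref{CSH}
(see the account in \cite{WY}). Wei and Yang \cite{WY} then established the three theorems
below. Our purpose is to prove them, with the same hypotheses and conclusions, by much
simpler means.

With $\bar D=(D_1,D_2)$, the size of the data is measured by
\[
\E_{k,\gamma}=\sum_{l\le k}\int_{\R^2}(1+|x|)^{\gamma+2l}
\big(|\bar D^{l+1}\phi_0|^2+|\bar D^l\phi_1|^2\big)+(1+|x|)^\gamma|\phi_0|^{p+1}\,dx .
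\]
The first theorem concerns the potential energy.

\begin{thm}\label{thm1}
Let $p>1$ and $\E_{0,2}<\infty$. There is $C=C(p)$ such that the solution of \eqref{CSH} obeys
\[
\int_{\R^2}|\phi(t,x)|^{p+1}dx\le C\E_{0,2}(1+t)^{-\min\{\frac{p-1}2,2\}},\qquad t\ge0 .
\]
\end{thm}

With one more derivative on the data there is pointwise decay.

\begin{thm}\label{thm2}
Let $1<p\le4$ and $\E_{0,2}+\E_{1,0}<\infty$. There is $C=C(p,\E_{0,2},\E_{1,0})$ such that
\[
|\phi(t,x)|\le C(1+t)^{-\frac{p-1}8}\sqrt{\ln(2+t)},\qquad t\ge0 .
\]
\end{thm}

For larger powers the rate is that of free waves.

\begin{thm}\label{thm3}
Let $p>4$ and $\E_{0,2}+\E_{1,0}<\infty$, and let $\phi_0,\phi_1$ vanish for $|x|>1$. There is
$C=C(p,\E_{0,2},\E_{1,0})$ such that
\[
|\phi(t,x)|\le C(1+t+|x|)^{-\frac12},\qquad t\ge0 .
\]
\end{thm}

\begin{Remark}
As in \cite{WY}, these are a priori estimates. The global solution is taken as given, with the
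regularity of its data on bounded time intervals. Besides the classical inequalities of Hardy,
Gagliardo-Nirenberg and Hardy-Littlewood-Sobolev, we quote only one Strichartz estimate for
the flat linear equation. That estimate and a choice of gauge are needed only for Theorem
\ref{thm2}.
\end{Remark}

We now describe the proofs and their relation to earlier work. The multiplier behind Theorem
\ref{thm1} is that of \cite{WY2D,WY}. We observe that the two quantities whose squares appear
there in the energy density solve a first order system. This gives a pointwise identity in a
few lines. One weight, defined on all of spacetime, then replaces the separate computations on
the two sides of a null hyperplane.

\bigskip

For Theorem \ref{thm2} we keep the plan of \cite{WY}. It combines an anisotropic form of the
Br\'ezis-Gallouet-Wainger inequality \cite{BG,BW} with polynomial growth of the second order
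energy, obtained from a Strichartz estimate in the Coulomb gauge. Both steps become shorter. We
work on a box bounded by translates of an arc of the circle $|x|=t$, which treats the interior,
the wave zone and the exterior together. We also apply the Strichartz estimate to $\bar D\phi$
at the $H^1$ level, where crude bounds on $A$ suffice.

\bigskip

The main simplification concerns Theorem \ref{thm3}. The proof in \cite{WY} compactifies the
problem conformally, lifts it to three space dimensions, and uses the parametrix \cite{KR1} and
the bilinear trace theorem \cite{KR2} of Klainerman-Rodnianski. We need none of this. The
Sobolev inequality used for Theorem \ref{thm2} already gives the rate $t^{-1/2}$, with no
logarithm, once the second order energy and the conformal energy are bounded and the $L^2$ norm
of $\phi$ on boxes of unit width is controlled. These two energy bounds are the new ingredients.

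The first rests on the null forms $Q_{\mu\nu}=\Im(D_\mu\phi\,\overline{D_\nu\phi})$, which are
familiar from the local theory (see for instance \cite{ST}). After one integration by parts,
every top order error in the second order energy identity contains $\phi Q$. For $p>4$ the
decay of this product is integrable in time. For the second bound we treat the nonlinearity as
a source and insert a bounded decreasing function of $t^2-|x|^2$ into our first order identity.
This device is a variant of Alinhac's ghost weight \cite{Al} and of the conformal energy
estimate on hyperboloids of Ma-Huang \cite{MH} and Wong \cite{Wo}. A decreasing weight is also
used to absorb a power nonlinearity in \cite{MWY}.

\bigskip

Sections 2, 3 and 4 contain the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}
respectively.

\section{Decay of the potential energy}

\emph{From now on we translate time so that the data are given at $t=2$, and we consider only
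$t\ge2$.} We write $r=|x|$, $D=(D_t,D_1,D_2)$, $D_X=X^\mu D_\mu$ and
$\|\cdot\|_q=\|\cdot\|_{L^q(\R^2)}$. Latin indices run over $1,2$ and are summed when repeated.
Set
\[
\la z,z'\ra=\Re(z\overline{z'}),\qquad f=|\phi|^{p-1}\phi,\qquad V=\frac{|\phi|^{p+1}}{p+1}.
\]
In this section constants depend only on $p$. Theorem \ref{thm1} takes the following form.

\begin{Prop}\label{prop:pot}
For all $p>1$ we have $\int V(t,x)\,dx\les\E_{0,2}\,t^{-\min\{\frac{p-1}2,2\}}$.
\end{Prop}

We first derive the identities used throughout the paper. The equation for $F$ reads
\begin{equation}\label{F}
F_{01}=J_2,\quad F_{02}=-J_1,\quad F_{12}=-J_0,\qquad J_\mu=\la\phi,iD_\mu\phi\ra .
\end{equation}
For any scalar field $\psi$, the relation $[D_t,D_j]=iF_{0j}$ gives
\begin{equation}\label{en:gen}
\tfrac12\pa_t|D\psi|^2-\pa_j\la D_t\psi,D_j\psi\ra
=-\la\Box_A\psi,D_t\psi\ra+F_{0j}\la i\psi,D_j\psi\ra .
\end{equation}
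For $\psi=\phi$ the last term is $-F_{0j}J_j=0$. Therefore
\begin{equation}\label{en}
\pa_te=\pa_j\pi_j,\qquad e=\tfrac12|D\phi|^2+V,\qquad \pi_j=\la D_t\phi,D_j\phi\ra .
\end{equation}
This yields finite speed of propagation and the energy bound $\int e\,dx\le\E_{0,2}$.

Next let $L=\pa_t+\pa_1$, $\Lb=\pa_t-\pa_1$, $u=t-x_1$ and
\[
\alpha=x_2D_L\phi+uD_2\phi,\qquad \beta=uD_{\Lb}\phi+x_2D_2\phi+\phi .
\]

\begin{Lem}\label{lem:id}
Solutions of \eqref{CSH} satisfy
\begin{gather}
\label{id1}
\tfrac12L|\beta|^2+\tfrac12\Lb|\alpha|^2-\pa_2\la\alpha,\beta\ra=-\la f,u\beta+x_2\alpha\ra,\\
\label{id2}
L\big(\tfrac12|\beta|^2+x_2^2V\big)+\Lb\big(\tfrac12|\alpha|^2+u^2V\big)
+\pa_2\big(2ux_2V-\la\alpha,\beta\ra\big)=(5-p)uV .
\end{gather}
\end{Lem}

\begin{proof}
By \eqref{F} and the equation for $\phi$,
\begin{align*}
(D_LD_{\Lb}-D_2^2)\phi&=-f-iJ_2\phi, & [D_L,D_2]&=-i(J_0+J_1),\\
(D_{\Lb}D_L-D_2^2)\phi&=-f+iJ_2\phi, & [D_{\Lb},D_2]&=i(J_0-J_1).
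\end{align*}
Since $Lu=0$ and $\Lb u=2$, it follows that
\[
D_L\beta-D_2\alpha=-uf+\la i\phi,\alpha\ra\,i\phi,\qquad
D_{\Lb}\alpha-D_2\beta=-x_2f-\la i\phi,\beta\ra\,i\phi .
\]
Pair the first equation with $\beta$, the second with $\alpha$, and add. The terms containing
$i\phi$ cancel and we get \eqref{id1}. Moreover $u\beta+x_2\alpha=D_X\phi+u\phi$, where
$X=x_2^2L+u^2\Lb+2ux_2\pa_2$ has divergence $6u$. Hence
\[
\la f,u\beta+x_2\alpha\ra=XV+(p+1)uV=\pa_\mu(VX^\mu)+(p-5)uV,
\]
which turns \eqref{id1} into \eqref{id2}.
\end{proof}

By Cauchy-Schwarz, the currents in \eqref{en} and \eqref{id2} are future causal. We may thus
integrate them over $\{t+r\le\rho\}$, drop the flux through the cone and let $\rho\to\infty$.
No decay at spatial infinity has to be assumed. The initial terms are $O(\E_{0,2})$ by Hardy's
inequality $\|\phi_0\|_2\le\|r\bar D\phi_0\|_2$.

\begin{proof}[Proof of Proposition \ref{prop:pot}]
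Introduce Klainerman's vector fields \cite{Kl}
\[
S=t\pa_t+x_j\pa_j,\qquad B_j=t\pa_j+x_j\pa_t,\qquad \Omega=x_1\pa_2-x_2\pa_1,
\]
and put $\Gamma\phi=(D_S\phi+\phi,D_{B_1}\phi,D_{B_2}\phi,D_\Omega\phi)$. Then
$\alpha=D_{B_2}\phi-D_\Omega\phi$ and $\beta=D_S\phi+\phi-D_{B_1}\phi$. The rotation
$x\mapsto-x$ preserves the system. It gives a second copy of Lemma \ref{lem:id}, in which $u$
becomes $t+x_1$ and $\alpha,\beta$ become the expressions $\alpha',\beta'$ with $-B_j$ in place
of $B_j$. By the parallelogram law,
\begin{equation}\label{par}
|\alpha|^2+|\beta|^2+|\alpha'|^2+|\beta'|^2=2|\Gamma\phi|^2 .
\end{equation}
The sum of the two copies of \eqref{id2} therefore gives the conformal energy estimate
\begin{equation}\label{conf}
\int|\Gamma\phi|^2+2(t^2+r^2)V\,dx\le C\E_{0,2}+2(5-p)\int_2^ts\int V(s,x)\,dx\,ds .
\end{equation}
This proves the proposition for $p\ge5$.

For $p<5$, write \eqref{en} as $L(e-\pi_1)+\Lb(e+\pi_1)-2\pa_2\pi_2=0$ and add it to
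\eqref{id2}. Since $e\pm\pi_1\ge V$, the result has the form
\[
LP+\Lb\,\Pb+\pa_2R=(5-p)uV,\qquad P\ge0,\quad \Pb\ge(1+u^2)V .
\]
Let $u_+=\max\{u,0\}$ and $w=(1+u_+^2)^{\frac{p-5}4}$. Then $Lw=\pa_2w=0$ and
$\Lb w=-(5-p)u_+w/(1+u^2)$, so
\[
L(wP)+\Lb(w\Pb)+\pa_2(wR)\le(5-p)(u-u_+)wV\le0 .
\]
Thus $\int w(1+u^2)V\,dx\le\int w(P+\Pb)\,dx\les\E_{0,2}$. On $\{x_1\le0\}$ we have $u\ge t$,
and so $w(1+u^2)\ge t^{\frac{p-1}2}$. The rotation $x\mapsto-x$ takes care of $\{x_1\ge0\}$.
\end{proof}

\section{Rough pointwise decay}

From here on constants may depend on $p$, $\E_{0,2}$ and $\E_{1,0}$. In particular
$\|D\phi\|_2+\|\phi\|_{p+1}\les1$. We use freely the inequality $|X|\psi||\le|D_X\psi|$, which
transfers first order Sobolev inequalities to covariant derivatives. Define
\[
M(t)=\|\phi\|_\infty,\qquad N(t)=\Big(1+\sum_{k=1}^2\|DD_k\phi\|_2^2\Big)^{\frac12},\qquad
a=\tfrac14\max\{5-p,1\}\in[\tfrac14,1).
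\]
We have $N(2)\les1$, because initially $D_tD_k\phi=D_k\phi_1+iF_{0k}\phi_0$ and
$\|F_{0k}\phi_0\|_2\le\|\phi_0\|_8^2\|\bar D\phi_0\|_4\les1$.

We begin with an elementary logarithmic Sobolev inequality. It asks for extra regularity in
one variable only.

\begin{Lem}\label{lem:log}
If $g(z,s)\in H^1([0,1]^2)$ is continuous and $0<\delta\le\frac12$, then
\[
|g(0,0)|^2\les\ln(1/\delta)\,\|g\|_{H^1}^2+\delta\int_0^1\|\pa_zg(\cdot,s)\|_{L^\infty}^2ds .
\]
\end{Lem}

\begin{proof}
Let $\zeta(s)=\max\{s,\delta^{1/4}s^{3/4}\}$. Integration along the curves $z=\lambda\zeta(s)$
gives
\[
|g(0,0)|\le\int_0^1\!\!\int_0^1\big(|g|+|\pa_sg|+\zeta'|\pa_zg|\big)(\lambda\zeta(s),s)\,
d\lambda\,ds .
\]
For $s<\delta$ we bound $\pa_zg$ by its supremum in $z$. For $s>\delta$ we have $\zeta'=1$. In
all remaining terms we use
$\int_0^1|v(\lambda\zeta)|d\lambda\le\zeta^{-1/2}\|v\|_{L^2(0,1)}$. The lemma follows from
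Cauchy-Schwarz in $s$, since $\int_0^1\zeta^{-1}ds=4+\ln(1/\delta)$ and
$\int_0^\delta(\zeta')^2ds=\frac98\delta$.
\end{proof}

The $H^1$ norm will be controlled by the conformal energy. Let
$G=(D_t\phi+D_r\phi,\ r^{-1}D_\Omega\phi)$ denote the derivatives tangent to the outgoing cones.

\begin{Prop}\label{prop:w}
For all $p>1$,
\begin{gather}
\label{vf}
(t+r)|G|+|t-r||D\phi|\les|\Gamma\phi|+|\phi|,\\
\label{L2}
\|\phi(t)\|_2\les1+\int_2^t\|\Gamma\phi(s)\|_2\frac{ds}s,\\
\label{wbd}
\|\Gamma\phi\|_2+\|\phi\|_2+t\|G\|_2\les t^a .
\end{gather}
\end{Prop}

\begin{proof}
With $\omega=x/r$, the bound \eqref{vf} follows from
\[
(t\pm r)(\pa_t\pm\pa_r)=S\pm\omega_jB_j,\qquad
(t+r)r^{-1}\Omega=\Omega+\omega_1B_2-\omega_2B_1 .
\]
Integrating $2\la D_S\phi+\phi,\phi\ra=t\pa_t|\phi|^2+\pa_j(x_j|\phi|^2)$ in $x$ gives
$t\frac d{dt}\|\phi\|_2\le\|\Gamma\phi\|_2$, and hence \eqref{L2}. Finally \eqref{conf} and
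Proposition \ref{prop:pot} give $\|\Gamma\phi\|_2\les t^a$. The rest of \eqref{wbd} follows
from \eqref{L2} and \eqref{vf}.
\end{proof}

Now fix $t$ and a point $x^0$. After a rotation, $x^0=(t+d,0)$ with $d=|x^0|-t\ge-t$. We
straighten the circle $r=t$ by setting
\[
h(x_2)=\sqrt{t^2-x_2^2},\qquad b=x_1-h(x_2),\qquad
\mathcal R=\{0\le x_2\le t/2,\ b\ge-3t/2\}.
\]
On $\mathcal R$ we have
\begin{equation}\label{b}
|t-r|\le|b|\les|t-r| .
\end{equation}
The first inequality holds because $(x_1-b,x_2)$ lies on the circle. For the second, note that
$r^2-t^2=b(b+2h)$, and that $2h\ge\sqrt3\,t$ and $b\ge-3t/2$ imply
$b+2h\gtrsim2t+|b|\ge t+r$.

Choose $\sigma=\pm1$ with $\sigma d\ge0$. For $1\le\ell\le t$, let $\Sigma_\ell$ be the curved
box parametrized by
\[
b=d+\sigma\ell z/2,\qquad x_2=ts/2,\qquad (z,s)\in[0,1]^2 .
\]
It has $x^0$ as a corner, it lies in $\mathcal R$, and $|b|\ge|d|$ on it. All our pointwise
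bounds come from the next estimate, for three choices of $\ell$.

\begin{Prop}\label{prop:box}
For all $p>1$ and $1\le\ell\le t$,
\begin{equation}\label{box}
t|\phi(t,x^0)|^2\les\ln(2\ell N)\Big[\frac1\ell\Big(1+\int_{\Sigma_\ell}
|\Gamma\phi|^2+|\phi|^2dx\Big)+\ell\int_{\Sigma_\ell}|D\phi|^2dx\Big].
\end{equation}
In particular
\begin{equation}\label{M}
M^2\les t^{a-1}\ln(tN)\les\ln(2N).
\end{equation}
\end{Prop}

\begin{proof}
Let $g(z,s)=|\phi(t,x)|$ on $\Sigma_\ell$. We have
\[
dx=\frac{t\ell}4\,dz\,ds,\qquad \pa_z=\frac{\sigma\ell}2\pa_1,\qquad
\pa_s=\frac t{2h}(\Omega-b\pa_2).
\]
By \eqref{b} and \eqref{vf}, $|\pa_sg|\les|\Gamma\phi|+|\phi|$. Therefore
\[
\|g\|_{H^1}^2\les\frac1{t\ell}\int_{\Sigma_\ell}|\Gamma\phi|^2+|\phi|^2+\ell^2|D\phi|^2dx .
\]
By the fundamental theorem of calculus in $x_1$,
\[
\int_0^1\|\pa_zg(\cdot,s)\|_{L^\infty}^2ds
\les\frac{\ell^2}t\int_\R\sup_{x_1}|D_1\phi|^2dx_2
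\les\frac{\ell^2}t\|D_1\phi\|_2\|D_1^2\phi\|_2\les\frac{\ell^2N}t .
\]
Lemma \ref{lem:log} with $\delta=(2\ell^3N)^{-1}$ gives \eqref{box}. For \eqref{M} take
$\ell=t^a$ and use \eqref{wbd}.
\end{proof}

It remains to control $N$. By \eqref{M}, $\|[D_t,D_k]\phi\|_2\les M^2\les N$, so that
$\|\bar DD\phi\|_2\les N$. The Gagliardo-Nirenberg inequalities then give
\begin{equation}\label{GN}
\|D\phi\|_q\les N^{1-\frac2q}\quad(2\le q<\infty),\qquad
\|\phi\|_q\les1\quad(p+1\le q<\infty).
\end{equation}
Recall that $Q_{\mu\nu}=\Im(D_\mu\phi\,\overline{D_\nu\phi})=\la D_\mu\phi,iD_\nu\phi\ra$.

\begin{Prop}\label{prop:N}
For all $p>1$,
\begin{equation}\label{N}
|N'|+\sum_{k=1}^2\|\Box_AD_k\phi\|_2\les M\|Q\|_2+M^3+M^4+M^{p-1}.
\end{equation}
\end{Prop}

\begin{proof}
Expanding the definition of $J$ gives
\begin{equation}\label{null}
J_\nu D_\mu\phi-J_\mu D_\nu\phi=Q_{\mu\nu}\phi,\qquad
\pa_\mu J_\nu-\pa_\nu J_\mu=2Q_{\mu\nu}-|\phi|^2F_{\mu\nu}.
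\end{equation}
Commuting the equation with $D_k$ and using
$F_{\nu k}=\varepsilon_{\nu k\gamma}J^\gamma$ and \eqref{null}, we find
\begin{align*}
\Box_AD_k\phi&=D_kf+2iF_{\nu k}D^\nu\phi+i(\pa^\nu F_{\nu k})\phi\\
&=D_kf+i\varepsilon_{\nu k\gamma}\big(2Q^{\nu\gamma}-\tfrac12|\phi|^2F^{\nu\gamma}\big)\phi .
\end{align*}
As $|F|\les|\phi||D\phi|$ and $|D_kf|\le p|\phi|^{p-1}|D\phi|$, this proves the bound for
$\Box_AD_k\phi$.

Next, \eqref{en:gen} with $\psi=D_k\phi$, summed over $k$, gives
\[
NN'=-\int\la\Box_AD_k\phi,D_tD_k\phi\ra dx+I,\qquad
I=\int F_{0j}\la iD_k\phi,D_jD_k\phi\ra dx .
\]
The term $I$ also contains a null form. Indeed
\[
\la iD_k\phi,D_jD_k\phi\ra=\pa_kQ_{jk}-\la iD_kD_k\phi,D_j\phi\ra+F_{jk}\la D_k\phi,\phi\ra,
\]
while \eqref{F} and \eqref{null} show that
\[
Q_{jk}\pa_kF_{0j}=Q_{12}\,\pa_kJ_k=Q_{12}\la\phi,iD_kD_k\phi\ra,\qquad
F_{0j}D_j\phi=Q_{12}\phi .
\]
One integration by parts now yields
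\[
I=\int-2Q_{12}\la\phi,iD_kD_k\phi\ra+F_{0j}F_{jk}\la D_k\phi,\phi\ra\,dx .
\]
Hence $|I|\les M\|Q\|_2N+M^3\|D\phi\|_3^3\les(M\|Q\|_2+M^3)N$ by \eqref{GN}.
\end{proof}

The rest of this section is not used in Section 4. For small $p$ we need to improve slightly on
the bound $\|Q\|_2\les N$ given by \eqref{GN}. We use the following standard estimate; see
\cite{GV}, and \cite[Section 3.2]{IMM} for this form.

\begin{Lem}[Strichartz estimate]\label{lem:str}
On $[t_0,t_1]\times\R^2$ with $t_1-t_0\le1$, and with $\Box=-\pa_t^2+\Delta$,
\[
\|\psi\|_{L^4_tC^{1/4}_x}\les\|\psi(t_0)\|_{H^1}+\|\pa_t\psi(t_0)\|_2
+\|\Box\psi-\psi\|_{L^1_tL^2_x},
\]
where $C^{1/4}$ is the H\"older space.
\end{Lem}

\begin{Prop}\label{prop:poly}
If $1<p\le4$, then $N(t)\les t^{10}$.
\end{Prop}

\begin{proof}
Since $N$ is gauge invariant, we may use the Coulomb gauge
\[
A_\mu=\frac{x_j}{2\pi|x|^2}*F_{j\mu},\qquad \pa_jA_j=0 .
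\]
Let $q=40$ and $\frac1{q_\pm}=\frac12\mp\frac1q$. By \eqref{M}, $M\les N^{1/q}$. The kernel
above lies in $L^{q_-}+L^{q_+}$. H\"older's inequality, the Hardy-Littlewood-Sobolev inequality
and \eqref{GN} therefore give
\begin{align*}
\|A\|_\infty&\les\|F\|_{q_-}+\|F\|_{q_+}\les\|\phi\|_q\|D\phi\|_2+M\|D\phi\|_{q_+}\les N^{3/q},\\
\|\pa_tA_0\|_q&\les\|\pa_t(J_1,J_2)\|_{q_-}\les\|\phi\|_qN+\|D\phi\|_q\|D\phi\|_2\les N .
\end{align*}
For $\psi=D_k\phi$ we have
\[
\Box\psi=\Box_A\psi-2iA^\mu D_\mu\psi+i(\pa_tA_0)\psi-A^\mu A_\mu\psi .
\]
Estimate the first term by \eqref{N} with $\|Q\|_2\les N$, and the third by
$\|\pa_tA_0\|_q\|\psi\|_{q_+}$. This gives
\[
\|\psi\|_{H^1}+\|\pa_t\psi\|_2+\|\Box\psi\|_2\les N^{1+3/q}.
\]
Each nonzero component of $Q$ contains a spatial derivative. Together with the interpolation
inequality $\|\psi\|_\infty\les\|\psi\|_2^{1/5}\|\psi\|_{C^{1/4}}^{4/5}$, this shows that
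\[
\|Q\|_2\les\|\bar D\phi\|_\infty\les\|\bar D\phi\|_{C^{1/4}}^{4/5}.
\]
Let $N_*=\sup_{[2,T]}N$. By Lemma \ref{lem:str}, on each $[t_0,t_1]\subset[2,T]$ of length at
most $1$,
\[
\int_{t_0}^{t_1}M\|Q\|_2\,dt\les N_*^{\frac1q+\frac45(1+\frac3q)}\le N_*^{9/10}.
\]
The other terms on the right of \eqref{N} are $O(N_*^{4/q})$. Integrating \eqref{N} we obtain
$N_*\les TN_*^{9/10}$, that is, $N_*\les T^{10}$.
\end{proof}

For $1<p\le4$ we have $a-1=-\frac{p-1}4$. Thus \eqref{M} and Proposition \ref{prop:poly} give
$M\les t^{-\frac{p-1}8}\sqrt{\ln t}$. In the original time variable this is Theorem \ref{thm2}.

\section{Sharp pointwise decay for larger $p$}

Throughout this section $p>4$, so that $a=\frac14$. Proposition \ref{prop:pot}, \eqref{wbd} and
\eqref{M} give
\begin{equation}\label{start}
\int|G|^2+V\,dx\les t^{-3/2},\qquad M\les t^{-3/8}\sqrt{\ln(tN)} .
\end{equation}

\subsection{Boundedness of the second order energy}

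No assumption on the support is needed for this step.

\begin{Prop}\label{prop:Nbd}
If $p>4$, then $N(t)\les1$.
\end{Prop}

\begin{proof}
Express the antisymmetric tensor $Q$ in the frame $\pa_t$, $\pa_t+\pa_r$, $r^{-1}\Omega$. Every
nonzero component involves one of the last two vectors, so
$|Q|\les|G||D\phi|\les|G|^{8/9}|D\phi|^{10/9}$. By H\"older's inequality, \eqref{start} and
\eqref{GN},
\[
\|Q\|_2\les\|G\|_2^{8/9}\|D\phi\|_{20}^{10/9}\les t^{-2/3}N .
\]
Since $p-1>3$, \eqref{start} also gives $M^3+M^4+M^{p-1}\les t^{-9/8}(tN)^{1/12}$. Now
$\frac38+\frac23=\frac98-\frac1{12}=\frac{25}{24}$, so \eqref{N} implies
\[
(\ln N)'\les t^{-25/24}(\ln t+\ln N).
\]
By Gronwall's inequality $\ln N$ is bounded.
\end{proof}

\subsection{Boundedness of the conformal energy}

We now assume the hypotheses of Theorem \ref{thm3}. By finite speed of propagation $\phi$ is
supported in $\{t-r\ge1\}$, and all spatial integrals below are taken over this set.

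The energy stays near the light cone. Indeed $e+\omega_j\pi_j=\frac12|G|^2+V$, so \eqref{en}
and \eqref{start} give
\[
\frac d{dt}\int(t-r)^{4/3}e\,dx=\frac43\int(t-r)^{1/3}\big(\tfrac12|G|^2+V\big)dx\les t^{-7/6}.
\]
Consequently
\begin{equation}\label{W}
\int(t-r)^{4/3}|D\phi|^2dx\les1 .
\end{equation}

\begin{Prop}\label{prop:K}
Under the hypotheses of Theorem \ref{thm3}, $\|\Gamma\phi(t)\|_2\les1$.
\end{Prop}

\begin{proof}
For $p\ge5$ this is \eqref{conf}. Let $4<p<5$, and put $\eta=\frac{p-4}8$ and
$K(t)=1+\sup_{2\le s\le t}\|\Gamma\phi(s)\|_2$.

We first bound $\phi$ in terms of $K$. At a point $x^0$ of the support we have
$1\le|d|=t-|x^0|\le t$. Take $\ell=\min\{t,K|d|^{2/3}\}$ in \eqref{box}. This is comparable to
$K|d|^{2/3}$, since $K\les t^{1/4}$. On $\Sigma_\ell$ we have $|t-r|\gtrsim|d|$ by \eqref{b}.
Using \eqref{L2}, \eqref{W} and $N\les1$, we get
\[
t|\phi(t,x^0)|^2\les\ln t\,\big(\ell^{-1}K^2\ln^2t+\ell|d|^{-4/3}\big)\les K|d|^{-2/3}\ln^3t .
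\]
Thus $(t-r)|\phi|^3\les K^{3/2}t^{-3/2}\ln^5t$. Write
$|\phi|^{2p}=|\phi|^3|\phi|^{p-4}|\phi|^{p+1}$. Since $M\les1$, Proposition \ref{prop:pot}
yields
\begin{equation}\label{source}
\int(t-r)|f|^2dx\les K^{3/2}\,t^{-\frac32-\frac{p-1}2}\ln^5t=K^{3/2}\,t^{-3-4\eta}\ln^5t .
\end{equation}

Now let $\Lambda=t^2-r^2$ and $w=1+\Lambda^{-\eta}$. On the support of $\phi$ we have
$1\le w\le2$ and $1\le u\le2t$. Note that $L\Lambda=2u$, $\Lb\Lambda=2(t+x_1)$,
$\pa_2\Lambda=-2x_2$, and
\[
u|\beta|^2+(t+x_1)|\alpha|^2+2x_2\la\alpha,\beta\ra
=\frac{|u\beta+x_2\alpha|^2+\Lambda|\alpha|^2}u .
\]
Multiplying \eqref{id1} by $w$ and integrating in $x$, we therefore obtain
\begin{align*}
\frac12\frac d{dt}\int w\big(|\alpha|^2+|\beta|^2\big)dx
&\le\int2|f||u\beta+x_2\alpha|-\frac{\eta|u\beta+x_2\alpha|^2}{u\Lambda^{1+\eta}}\,dx\\
&\le\frac1\eta\int u\Lambda^{1+\eta}|f|^2dx\les t^{2+2\eta}\int(t-r)|f|^2dx .
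\end{align*}
The same bound holds for $\alpha',\beta'$. By \eqref{par} and \eqref{source},
\[
K(T)^2\les1+K(T)^{3/2}\int_2^Tt^{-1-2\eta}\ln^5t\,dt\les K(T)^{3/2}.
\]
Hence $K(T)\les1$ for every $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Take $\ell=1$ in \eqref{box}. Propositions \ref{prop:Nbd} and \ref{prop:K} give
\[
t|\phi(t,x^0)|^2\les1+\int_{\Sigma_1}|\phi|^2dx .
\]
The ray from a point $x\in\Sigma_1$ in the positive $x_1$ direction stays in $\mathcal R$. By
\eqref{b}, $1\le|b|\les t-r$ wherever this ray meets the support of $\phi$. The function
$|b|^{-4/3}$ is integrable on $\{|b|\ge1\}$, so integration along the ray and Cauchy-Schwarz
give
\[
|\phi(t,x)|^2\les\int_\R\big((t-r)^{4/3}|D_1\phi|^2\big)(t,y,x_2)\,dy .
\]
The horizontal sections of $\Sigma_1$ have length $\frac12$. Hence
$\int_{\Sigma_1}|\phi|^2dx\les1$ by \eqref{W}, and $|\phi(t,x^0)|\les t^{-1/2}$. Since $r\le t$
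on the support of $\phi$, we conclude that $|\phi|\les(t+r)^{-1/2}$. Undoing the time
translation proves Theorem \ref{thm3}. \qed

\end{document}
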